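\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\snorm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Rig}{Rig}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{Rigidity of Random Sign Matrices at Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n$ be an $n\times n$ matrix of independent uniform signs, and let $\Rig(M_n,r)$ be the least number of its entries which must be replaced, by arbitrary complex numbers, to bring its rank down to $r$. We show that with high probability
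\[\Rig(M_n,r)=\Theta\big((n-r)^2\big)\quad\text{for all }0\le r\le n.\]
Thus, up to an absolute constant, almost all sign matrices are as rigid as generic complex matrices. Earlier arguments give this order when $r$ is at most a small multiple of $n$, and lose a logarithmic factor in general. We also show the following.
\begin{itemize}
\item The same estimate holds for random symmetric sign matrices.
\item For $n-r\le n^{1/7}$, the rigidity of $M_n$ is \emph{exactly} $(n-r)^2$ with high probability.
\item The logarithmic loss is real over $\mb{F}_2$, and also over $\mb{C}$ if one is allowed to pass to limits.
\end{itemize}
The main ingredient is a Hal\'asz-type inequality for an entire algebraic family of linear systems, in which the cost of the union bound is a Hilbert function of the family.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Let $M_n$ be an $n\times n$ matrix whose entries are independent and uniform on $\{\pm1\}$. How many entries does one have to change in order to lower its rank to a given value $r$? For a matrix $A\in\mb{C}^{n\times n}$, this number is Valiant's \emph{rigidity} \cite{Val77},
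\[\Rig(A,r):=\min\{|\operatorname{supp}E| : E\in\mb{C}^{n\times n},\ \rank(A+E)\le r\}.\]
One always has $\Rig(A,r)\le(n-r)^2$, since it is enough to cancel the Schur complement of an invertible $r\times r$ submatrix. Valiant proved that generic matrices attain this bound for every $r$. For matrices over a fixed finite field, his counting argument gives a bound which is smaller by a factor of order $\log n$.

Sign matrices fall between these two cases. They form a finite set, which a genericity argument cannot see, while the permitted changes form a continuum, which cannot be counted. This leaves the following question.

\begin{question}\label{q:main}
In characteristic zero, do most sign matrices have rigidity of order $(n-r)^2$ at every rank $r$?
\end{question}

Our main result answers Question~\ref{q:main} in the affirmative. Let $M_n^{\mathrm{sym}}$ denote a uniformly random symmetric $n\times n$ sign matrix.

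\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ for which the following holds. Let $M$ be either $M_n$ or $M_n^{\mathrm{sym}}$. With probability $1-o(1)$,
\[c(n-r)^2\le\Rig(M,r)\le(n-r)^2\quad\text{for all }0\le r\le n.\]
\end{theorem}

\begin{remark}
We make three comments on the statement.
\begin{itemize}
\item It holds over every field of characteristic zero, since a finitely generated such field embeds in $\mb{C}$.
\item The constant $c$ cannot be replaced by $1-o(1)$ at all ranks, since $\Rig(M,1)\le n^2/2$ for every sign matrix. We do not know whether it can be so replaced when $n-r=o(n)$.
\item The same proof applies to uniformly random $0/1$ matrices; see Section~\ref{sec:deduction}.
\end{itemize}
\end{remark}

The sparsity of $E$ enters our proof only through the number of parameters and the number of possible supports. We deduce Theorem~\ref{thm:main} from the following estimate for an arbitrary affine space of perturbations.

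\begin{theorem}\label{thm:affine}
There are absolute constants $c,C>0$ for which the following holds. Let $M$ be either $M_n$ or $M_n^{\mathrm{sym}}$, let $C\le k\le n/C$, and let $\mc{E}\subseteq\mb{C}^{n\times n}$ be an affine subspace of dimension at most $ck^2$. Then
\[\mb{P}[\exists E\in\mc{E}:\rank(M+E)\le n-k]\le(k/n)^{ck^2}.\]
\end{theorem}

For example, with high probability there is no real diagonal matrix $D$ for which $M_n^{\mathrm{sym}}+D$ has an eigenvalue of multiplicity larger than $C'\sqrt n$, where $C'$ is an absolute constant.

\subsection{Previous work}
We write $k=n-r$, and refer to Lokam \cite{Lok09} for background on rigidity. The closest earlier result is due to Pudl\'ak and R\"odl \cite{PR94}, who showed that almost all $0/1$ matrices have real rigidity $\Omega(n^2)$ when $r$ is at most a sufficiently small multiple of $n$; see also \cite[Section~3.3]{Mal22}. Such arguments count sign patterns of low-rank matrices, and need the number of parameters to be a small fraction of $n^2$. For larger $r$, one can count the sign matrices which occur as values of a Schur complement, using the zero-pattern bound of R\'onyai, Babai, and Ganapathy \cite{RBG01}. This routine argument gives $\Omega(k^2/\log n)$ once $k$ exceeds a large multiple of $\log n$. Kumar, Lokam, Patankar, and Sarma \cite{KLPS14} constructed matrices of rigidity exactly $k^2$, but their entries are roots of unity of order $\exp(\Theta(n^2\log n))$.

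For the unperturbed matrix, Hunter, Kwan, Sauermann, and Sawhney \cite{HKSS25} proved that $\mb{P}[\rank M_n\le n-k]\le e^{-ckn}$, extending a theorem of Rudelson \cite{Rud24}. Polavarapu \cite{Pol26} obtained this bound for entries which need not be identically distributed. Together with a union bound, these results handle changes whose values come from a fixed finite set of reals. They do not handle arbitrary values chosen after seeing the matrix.

Our main tool is related to the inequality of Hal\'asz \cite{Hal77}, in the form given by Ferber, Jain, and Zhao \cite{FJZ18}: if the columns of a matrix $W$ with $d$ rows contain $b$ disjoint bases, then a random sign vector $z$ solves a given system $Wz=v$ with probability at most $(C/\sqrt b)^d$. Grebennikov and Kwan \cite{GK25} obtained the optimal power of $b$ when $v$ ranges over a variety, with $d$ and the degree fixed. In both results the matrix $W$ is fixed. We need to let $W$ vary as well, and we need constants which are uniform in $d$.

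\subsection{Additional results}
When the corank is a small power of $n$, random sign matrices attain Valiant's bound exactly.

\begin{theorem}\label{thm:exact}
With probability $1-o(1)$, we have $\Rig(M_n,n-k)=k^2$ for all $1\le k\le n^{1/7}$.
\end{theorem}

On the other hand, two natural variants of Theorem~\ref{thm:main} are false.

\begin{proposition}\label{prop:upper}
Let $1\le k\le n/16$ and $\lambda=\log_2(n/k)$.
\begin{enumerate}
\item With probability at least $1-1/n$, the rank of a uniformly random matrix in $\mb{F}_2^{n\times n}$ can be brought down to at most $n-k$ by changing $O(k+k^2/\lambda)$ entries.
\item Every $n\times n$ sign matrix is a limit of real matrices $A'$ with $\Rig(A',n-k)=O(n+k^2/\lambda)$.
\end{enumerate}
\end{proposition}

\begin{remark}
It is known that rigidity is not semicontinuous \cite{KLPS14}; its limiting version is called border rigidity \cite{GHIL16}. Taking $k=\lfloor n^{2/3}\rfloor$, we see that the two quantities differ by a factor $\Omega(\log n)$ for almost all sign matrices. In particular, Theorem~\ref{thm:main} cannot be certified by polynomials which vanish on all non-rigid matrices, or by any argument which is stable under small perturbations of $M$.
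\end{remark}

\subsection{Overview of the techniques}
There are $(n/k)^{\Theta(k^2)}$ supports of size $\Theta(k^2)$. To beat this count, each of the roughly $k^2$ conditions expressing $\rank(M+E)\le n-k$ has to cost a power of $k/n$, whereas zero-pattern counting only gains a constant from each. We split according to the shape of the kernel of $M+E$. Put $d=\lfloor k/3\rfloor$.

\textbf{Localized kernels}: If a $d$-dimensional part of the kernel is supported on $n/100$ coordinates, then almost $nd$ entries of $M$ are given by a quadratic map in far fewer parameters. Here a direct count suffices.

\textbf{Non-localized kernels}: Otherwise, we hold back $d$ rows of $M$. They must solve a linear system whose coefficient matrix contains $b=\Theta(n/k)$ disjoint bases. For a single $E$, Hal\'asz's inequality bounds the probability of this by $b^{-\Omega(d^2)}$, which is what we need. The difficulty is to pass to all $E$ at once. Proposition~\ref{prop:upper}(2) shows that approximate solutions are much more common than exact ones, so we do not use a net.

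Instead, we bound the number of solutions by the dimension of the space of functions on them, filtered by degree in the signs; this use of Hilbert functions goes back to Smolensky \cite{Smo93}. Modulo lower degree terms, the signs square to zero and the linear equations become homogeneous. We put a Hilbert space norm on the resulting algebra and show that almost every monomial, with any suitable polynomial coefficient, is very close to the span of the relations. Taking a trace turns this into a dimension bound.

The norm makes no reference to the given family of systems, which is why their conditioning is irrelevant. The disjoint bases are used only to allow coefficients which are $\mathrm{SL}_d$-invariant. Such polynomials concentrate on well-conditioned configurations of vectors. This is a form of the Kempf--Ness principle \cite{KN79}, and it takes the place of the isotropic rescaling of Barthe \cite{Bar98} and Forster \cite{For02}.

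\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $A[R,J]$ for the submatrix of $A$ with row set $R$ and column set $J$. Euclidean norms of vectors are written $|\cdot|$, and $\snorm{A}$ is the operator norm of a matrix $A$. For $\theta,x\in\mb{C}^d$ we put $\theta\cdot x=\sum_a\theta_ax_a$, with no conjugation. Inequalities between self-adjoint operators are in the semidefinite order. Implicit constants are absolute, and we do not optimize numerical ones.

The polynomials of degree at most $D$ in $s$ variables form a space of dimension
\begin{equation}\label{eq:binomial}
\binom{D+s}{s}\le\big(e(1+D/s_0)\big)^{s_0}\qquad\text{for any real }s_0\ge s,\ s_0>0.
\end{equation}

\subsection{Organization}
Section~\ref{sec:families} contains the anticoncentration inequality, Theorem~\ref{thm:family}. Localized and non-localized kernels are treated in Sections~\ref{sec:localized} and~\ref{sec:spread}. Sections~\ref{sec:exact} and~\ref{sec:upper}, which are independent of the rest, prove Theorem~\ref{thm:exact} and Proposition~\ref{prop:upper}. Theorems~\ref{thm:main} and~\ref{thm:affine} are deduced in Section~\ref{sec:deduction}.

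\section{Anticoncentration for families of linear systems}\label{sec:families}

\subsection{Statement and preliminaries}
Let $b,d,m$ be positive integers, and put
\[N=bd,\qquad q=b(N+m),\qquad T=dq.\]
We assume that $m\le N$. We consider complex $d\times(N+m)$ matrices $X=(W\ V)$ with columns $x_1,\dots,x_{N+m}$, where $W$ consists of the first $N$ columns. Let $\mc{P}$ be the ring of polynomials in the entries of $X$, and let $\mc{S}\subseteq\mc{P}$ be the span of all products of $q$ maximal minors of $X$. For a set $\mc{Y}$ of such matrices, let $h(\mc{Y})$ be the dimension of the space of restrictions to $\mc{Y}$ of elements of $\mc{S}$.

\begin{theorem}\label{thm:family}
There is an absolute constant $b_0$ such that the following holds for $b\ge b_0$. Let $\mc{Y}\subseteq\mb{C}^{d\times(N+m)}$, and suppose that for every $(W\ V)\in\mc{Y}$, each of the $b$ consecutive $d\times d$ blocks of $W$ is invertible. If $Z$ is uniform on $\{\pm1\}^{N\times m}$, then
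\[\mb{P}[\exists(W\ V)\in\mc{Y}:WZ=V]\le h(\mc{Y})\,b^{-dm/10^4}.\]
\end{theorem}

Throughout this section $b$ exceeds a sufficiently large absolute constant. We use the first fundamental theorem of invariant theory \cite{Wey39}: $\mc{S}$ is exactly the space of homogeneous polynomials of degree $T$ which are invariant under $X\mapsto gX$ for all $g\in\mathrm{SL}_d(\mb{C})$, or equivalently for all $g\in\mathrm{SU}(d)$.

Let $\Sigma$ be the set of $X$ all of whose columns are unit vectors, with the product of the uniform probability measures. We give $\mc{P}$ the inner product of $L^2(\Sigma)$. It is then the tensor product of one space for each column. In a single column $x$, the monomials are orthogonal and
\begin{equation}\label{eq:monomial}
\snorm{x^\alpha}^2=\frac{(d-1)!\,\alpha_1!\cdots\alpha_d!}{(\alpha_1+\dots+\alpha_d+d-1)!}.
\end{equation}
A polynomial is \emph{multihomogeneous} if it is homogeneous in each column. Our first lemma says that invariant polynomials have much of their mass on the set
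\[\Sigma_0:=\{X\in\Sigma:\snorm{W}^2\le64b\}.\]

\begin{lemma}\label{lem:isotropic}
Let $p\in\mc{S}$ be multihomogeneous, of degree at least $N$ in each of $x_1,\dots,x_N$. Then $\snorm{p}^2\le2\int_{\Sigma_0}|p|^2$.
\end{lemma}
\begin{proof}
Assume $p\ne0$. Let $\widetilde X$ be a random matrix with density proportional to $|p(\widetilde X)|^2\exp(-\sum_i|\widetilde x_i|^2)$, and let $X\in\Sigma$ be obtained by normalizing its columns. In polar coordinates, we see that $X$ has density $|p|^2/\snorm{p}^2$ on $\Sigma$, and that $|\widetilde x_i|^2$ is a Gamma variable of shape $d+\deg_{x_i}p$.

Since $p\in\mc{S}$, it is also homogeneous of degree $q$ in each row. Hence the squared norm of the first row of $\widetilde X$ is a Gamma variable of shape $\nu=q+N+m$, and $bN\le\nu\le4bN$. The law of $\widetilde X$ is invariant under left multiplication by unitary matrices, so the same is true of $|y^*\widetilde X|^2$ for every unit vector $y\in\mb{C}^d$.

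A Gamma variable of shape $a$ exceeds $2a$ with probability at most $e^{-a/6}$, and is below $a/2$ with probability at most $e^{-a/6}$. Using a $1/2$-net of at most $5^{2d}$ unit vectors $y$, we obtain
\[\snorm{\widetilde X}^2\le8\nu\le32bN\qquad\text{and}\qquad\min_{i\le N}|\widetilde x_i|^2\ge N/2\]
except with probability $5^{2d}e^{-bN/6}+Ne^{-N/6}\le1/2$. These two inequalities imply $X\in\Sigma_0$.
\end{proof}

From now on, let $v=b^{-2/3}$, and let $\mb{B}$ be the ball of radius $\sqrt{vd}$ about the origin in $\mb{C}^d$. For $u,u'\in\mb{C}$, the normalized overlap of the vectors $(1,u)$ and $(1,u')$ is
\[\kappa(u,u'):=\frac{|1+u\overline{u'}|}{\sqrt{(1+|u|^2)(1+|u'|^2)}}=\bigg(1-\frac{|u-u'|^2}{(1+|u|^2)(1+|u'|^2)}\bigg)^{1/2}.\]
The next estimate is the source of the gain in Theorem~\ref{thm:family}. As in Hal\'asz's method, its proof applies H\"older's inequality to disjoint independent sets.

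\begin{lemma}\label{lem:overlap}
Let $X\in\Sigma_0$, let $J\subseteq[N]$ with $|J|\ge N/3$, and let $\theta\in\mb{B}$. If $\theta'$ is uniform on $\mb{B}$, then
\[\mb{E}_{\theta'}\prod_{i\in J}\kappa(\theta\cdot x_i,\theta'\cdot x_i)\le b^{-d/7168}.\]
\end{lemma}
\begin{proof}
Write $u_i=\theta\cdot x_i$ and $u_i'=\theta'\cdot x_i$. Since $\sum_{i\le N}|u_i|^2\le64b\cdot vd\le N/12$, the set $J_0=\{i\in J:|u_i|\le1\}$ has size at least $N/4$.

Put $d'=\lceil d/1024\rceil$ and $b'=\lfloor b/8\rfloor$. If $H$ is a subspace of dimension less than $d'$, then the squared norms of the projections of $x_1,\dots,x_N$ to $H$ sum to at most $64b\dim H\le N/16$. So at most $N/8$ of these vectors satisfy $\dist(x_i,H)^2<1/2$. As $b'd'\le N/8$, we can greedily choose $b'$ disjoint sequences of $d'$ indices in $J_0$, such that each chosen vector has squared distance at least $1/2$ from the span of the earlier vectors in its sequence.

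Consider any $a$ indices from one sequence. The Gram determinant of the corresponding vectors is at least $2^{-a}$. Also, the projection of $\theta'$ to a complex subspace of dimension $a$ has density at most
\[\frac{d!}{(d-a)!\,(\pi vd)^a}\le(\pi v)^{-a}.\]
Let $\epsilon=b^{-5/12}$. It follows that $|u_i-u_i'|\le\epsilon$ holds for all $a$ indices with probability at most $(2\epsilon^2/v)^a=(2b^{-1/6})^a$.

If $|u|\le1$, then $1+|u'|^2\le3+2|u-u'|^2$. Therefore $|u-u'|>\epsilon$ implies $\kappa(u,u')^2\le1-\epsilon^2/10$, and so for $i\in J_0$,
\[\kappa(u_i,u_i')^{b'}\le\mathbf{1}_{|u_i-u_i'|\le\epsilon}+e^{-b'\epsilon^2/20}.\]
Multiplying over one sequence and expanding, we get
\[\mb{E}\prod_i\kappa(u_i,u_i')^{b'}\le\big(2b^{-1/6}+e^{-b'\epsilon^2/20}\big)^{d'}\le b^{-d'/7}.\]
Since $\kappa\le1$, H\"older's inequality over the $b'$ sequences finishes the proof.
\end{proof}

\subsection{Shrinking a monomial}
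We work in the algebra
\[\mc{A}:=\mc{P}[z_{ij}:i\in[N],\,j\in[m]]\big/(z_{ij}^2:i\in[N],\,j\in[m]).\]
Its elements are sums $F=\sum_Ip_Iz^I$ over $I\subseteq[N]\times[m]$, where $z^I=\prod_{(i,j)\in I}z_{ij}$. We write $F(X)$ for the vector $(p_I(X))_I$, and set $\snorm{F}^2=\sum_I\snorm{p_I}^2=\int_\Sigma|F(X)|^2$.

\begin{definition}
A \emph{term} is an element $pz^I$ with $p$ multihomogeneous. Its \emph{type} is the vector $\tau\in\mb{Z}^{N+m}$ given by
\[\tau_i=\deg_{x_i}p-\#\{j:(i,j)\in I\}.\]
The term is \emph{admissible} if $\tau_i\ge N$ for all $i\in[N]$. We use the following spaces.
\begin{itemize}
\item $\mc{S}_I$ is the span of the multihomogeneous $p\in\mc{S}$ for which $pz^I$ is admissible.
\item $\mc{H}_t:=\bigoplus_{|I|=t}\mc{S}_Iz^I$.
\item $\mc{J}$ is the span of the products $\ell_{\theta,j}f$, where $f$ is an admissible term, $\theta\in\mb{C}^d$, $j\in[m]$, and
\[\ell_{\theta,j}:=\sum_{i=1}^N(\theta\cdot x_i)z_{ij}.\]
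\end{itemize}
The $j$th \emph{column} of $I$ is $\{i:(i,j)\in I\}$. A subset of $[N]$ is \emph{balanced} if its size is within $db^{2/3}$ of $N/2$.
\end{definition}

Terms of different types are orthogonal, and the terms of a given type span a finite-dimensional space. Multiplication by $\ell_{\theta,j}$ preserves types.

For $\theta\in\mb{C}^d$ and $i\in[N]$, let $U_i=U_i(\theta)$ be multiplication by $\theta\cdot x_i$ on $\mc{P}$. Its adjoint $U_i^*$ lowers the degree in $x_i$ by one. Both act only on the $i$th tensor factor of $\mc{P}$, so operators with different indices commute. Given $I_0\subseteq[N]$, define
\[\Gamma_i:=\begin{cases}1+U_iU_i^*&\text{if }i\in I_0,\\(1+U_i^*U_i)^{-1}&\text{if }i\notin I_0,\end{cases}\qquad\Lambda_\theta:=\prod_{i=1}^N\Gamma_i,\qquad\Lambda:=\mb{E}_\theta\Lambda_\theta,\]
where $\theta$ is uniform on $\mb{B}$. These operators are positive definite and preserve the degree in every column.

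\begin{lemma}\label{lem:lambda}
Let $I_0$ be balanced. On the space of polynomials of any fixed multidegree $(D_1,\dots,D_{N+m})$ with $D_1,\dots,D_N\ge N$, we have $\Lambda\ge e^{-3d}$.
\end{lemma}
\begin{proof}
Condition on $|\theta|^2=wd$, so that $w\le v$. Fix $i\in[N]$ and write $D=D_i$. After a unitary change of coordinates, $U_i$ is multiplication by $|\theta|$ times the first coordinate. By \eqref{eq:monomial}, a monomial $x_i^\alpha$ of degree $D$ is then an eigenvector of $U_i^*U_i$ and of $U_iU_i^*$, with respective eigenvalues
\[\frac{wd(\alpha_1+1)}{D+d}\qquad\text{and}\qquad\frac{wd\,\alpha_1}{D+d-1}.\]
Over all monomials of degree $D$, the mean of $\alpha_1$ is $D/d$, and the mean of $\alpha_1^2$ is $\frac{2D(D-1)}{d(d+1)}+\frac Dd\le3D^2/d^2$.

The forms of degree $D$ in $x_i$ are an irreducible representation of $\mathrm{U}(d)$. By Schur's lemma, averaging any of the operators $U_i^*U_i$, $U_iU_i^*$, $(U_iU_i^*)^2$ over the direction of $\theta$ gives a scalar, namely its mean eigenvalue. Since $D\ge bd$, we obtain
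\[\mb{E}\,U_i^*U_i=w,\qquad\mb{E}\,U_iU_i^*\ge w(1-1/b),\qquad\mb{E}\,(U_iU_i^*)^2\le3w^2.\]
Now $\log\Lambda_\theta=\sum_i\log\Gamma_i$, and $y-y^2/2\le\log(1+y)\le y$ for $y\ge0$. Hence
\[\mb{E}\log\Lambda_\theta\ge-(N-2|I_0|)w-\frac{Nw}{b}-\frac32Nw^2\ge-d\Big(2+b^{-2/3}+\frac32b^{-1/3}\Big)\ge-3d.\]
This holds for every $w$, and so without the conditioning. For a unit vector $p$, Jensen's inequality now gives $\langle\Lambda p,p\rangle\ge\exp(\mb{E}\langle(\log\Lambda_\theta)p,p\rangle)\ge e^{-3d}$.
\end{proof}

We come to the central step: modulo $\mc{J}$, a term with a balanced column can be replaced by an element of much smaller norm.

\begin{proposition}\label{prop:shrink}
Let $f=pz^I\in\mc{H}_t$ be a term, and suppose that the $j$th column of $I$ is balanced. Then there is $F\in\mc{H}_t$ with
\[F-f\in\mc{J}\qquad\text{and}\qquad\snorm{F}^2\le b^{-d/8000}\snorm{f}^2.\]
Moreover, every term of $F$ has the same type as $f$, and its $z$-monomial agrees with $z^I$ outside the $j$th column.
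\end{proposition}
\begin{proof}
Let $I_0$ be the $j$th column of $I$, and write $z_i=z_{ij}$. Let $\zeta$ be the part of $z^I$ coming from the other columns. Products over $i\notin I_0$ are taken over $[N]\setminus I_0$.

\textbf{Step 1: Construction.} Put $\widetilde p=\Lambda^{-1}p$, and for $\theta\in\mb{B}$ define
\[f_\theta:=\zeta\prod_{i\in I_0}(z_i\Gamma_i-U_i^*)\prod_{i\notin I_0}\Gamma_i\;\widetilde p,\qquad F_\theta:=\exp(\ell_{\theta,j})f_\theta,\qquad F:=\mb{E}_\theta F_\theta.\]
The exponential is a finite sum. All terms of $f_\theta$ and $F_\theta$ have the type of $f$, and their monomials equal $\zeta$ outside the $j$th column. In particular they are admissible, so $F_\theta-f_\theta\in\mc{J}$.

Since $z_i^2=0$, multiplication by $\exp(\ell_{\theta,j})$ is the operator $\prod_{i\le N}(1+z_iU_i)$. For $i\in I_0$ we have $(1+z_iU_i)(z_i\Gamma_i-U_i^*)=z_i-U_i^*$. Therefore
\begin{equation}\label{eq:F-theta}
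F_\theta=\zeta\prod_{i\notin I_0}(1+z_iU_i)\prod_{i\in I_0}(z_i-U_i^*)\prod_{i\notin I_0}\Gamma_i\;\widetilde p.
\end{equation}

Replacing $\theta$ by $\omega\theta$, where $|\omega|=1$, multiplies $U_i$ by $\omega$ and $U_i^*$ by $\overline\omega$, and fixes $\Gamma_i$. So when we expand the product defining $f_\theta$ and average over $\theta$, every summand in which a factor $-U_i^*$ is chosen vanishes. This leaves $\mb{E}_\theta f_\theta=(\Lambda\widetilde p)z^I=f$, and hence $F-f\in\mc{J}$. For the same reason, a summand of \eqref{eq:F-theta} survives averaging only if it uses equally many factors $z_iU_i$ and $-U_i^*$. Thus $F$ is homogeneous of degree $t$ in $z$ and of degree $T$ in $X$.

For $g\in\mathrm{SU}(d)$, the substitution $X\mapsto gX$ acts unitarily on $\mc{P}$ and conjugates $U_i(\theta)$ to $U_i(g^{\mathsf T}\theta)$. As the law of $\theta$ is unitarily invariant, this substitution commutes with $\Lambda$ and with the map $\widetilde p\mapsto F$. So the coefficients of $F$ are invariant, and $F\in\mc{H}_t$.

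\textbf{Step 2: The norm.} The expression \eqref{eq:F-theta} applies one map $A_i$ to each of the first $N$ tensor factors, where $A_i=z_i-U_i^*$ for $i\in I_0$ and $A_i=(1+z_iU_i)\Gamma_i$ for $i\notin I_0$. In both cases $A_i^*A_i=\Gamma_i$. By Lemma~\ref{lem:lambda},
\begin{equation}\label{eq:mean-norm}
\mb{E}_\theta\snorm{F_\theta}^2=\langle\Lambda\widetilde p,\widetilde p\rangle=\langle p,\Lambda^{-1}p\rangle\le e^{3d}\snorm{f}^2.
\end{equation}

Now fix $X\in\Sigma_0$. By \eqref{eq:F-theta}, $F_\theta(X)$ is the tensor product of the vectors $(1,\theta\cdot x_i)$ for $i\notin I_0$ with a vector indexed by subsets of $I_0$. Applying Cauchy--Schwarz to this last factor gives
\[|\langle F_\theta(X),F_{\theta'}(X)\rangle|\le\frac{|F_\theta(X)|^2+|F_{\theta'}(X)|^2}{2}\prod_{i\notin I_0}\kappa(\theta\cdot x_i,\theta'\cdot x_i).\]
Since $I_0$ is balanced, its complement has size at least $N/3$. Averaging over independent $\theta,\theta'$, and using Lemma~\ref{lem:overlap} and the symmetry of $\kappa$, we get
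\[|F(X)|^2\le b^{-d/7168}\,\mb{E}_\theta|F_\theta(X)|^2.\]
Finally, $F$ has a single admissible type, so Lemma~\ref{lem:isotropic} applies to each of its coefficients. Together with \eqref{eq:mean-norm}, this yields
\[\snorm{F}^2\le2\int_{\Sigma_0}|F(X)|^2\le2e^{3d}b^{-d/7168}\snorm{f}^2\le b^{-d/8000}\snorm{f}^2.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:distance}
Let $|I|=t$, and let $\beta(I)$ be the number of balanced columns of $I$. For every $p\in\mc{S}_I$,
\[\dist(pz^I,\mc{J}\cap\mc{H}_t)^2\le b^{-d\beta(I)/8000}\snorm{p}^2.\]
\end{corollary}
\begin{proof}
First let $p$ be multihomogeneous. Treat the balanced columns one at a time, applying Proposition~\ref{prop:shrink} to every term of the current element. At each stage this element is a sum of terms of one type, with distinct monomials which differ only in columns already treated. The replacements of these terms retain those differences, and so are orthogonal. Thus each stage multiplies the squared norm by at most $b^{-d/8000}$.

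For general $p$, the multihomogeneous components give terms of distinct types. The procedure preserves types, so the claim follows by orthogonality.
\end{proof}

\subsection{Counting the solutions}
\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $\mc{Z}$ be the set of sign matrices $Z$ which solve some system in $\mc{Y}$. For each $Z\in\mc{Z}$, fix one such system $X(Z)\in\mc{Y}$. Define a linear map $\operatorname{ev}\colon\mc{A}\to\mb{C}^{\mc{Z}}$ by
\[\operatorname{ev}(pz^I)(Z)=p(X(Z))\,Z^I.\]
Put $\mc{F}_t=\operatorname{ev}(\mc{H}_0+\dots+\mc{H}_t)$ and $\mc{F}_{-1}=0$.

\textbf{Step 1: All functions occur.} Let $\varphi$ be the product of the determinants of the $b$ blocks of $W$. Then $\varphi^{N+m}$ is a product of $q$ minors and has degree $N+m$ in each of $x_1,\dots,x_N$. So it lies in every $\mc{S}_I$. By hypothesis it does not vanish anywhere on $\mc{Y}$. The monomials $Z^I$ span $\mb{C}^{\mc{Z}}$, and hence $\mc{F}_{Nm}=\mb{C}^{\mc{Z}}$. Setting $\mc{N}_t=\{f\in\mc{H}_t:\operatorname{ev}f\in\mc{F}_{t-1}\}$, we conclude that
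\begin{equation}\label{eq:filtration}
|\mc{Z}|=\sum_{t=0}^{Nm}\dim(\mc{H}_t/\mc{N}_t).
\end{equation}

\textbf{Step 2: $\mc{J}\cap\mc{H}_t\subseteq\mc{N}_t$.} Let $f\in\mc{J}\cap\mc{H}_t$. Taking homogeneous parts, we may write, in $\mc{A}$,
\[f=\sum_{a\in[d],\,j\in[m]}\Big(\sum_{i=1}^NW_{ai}z_{ij}\Big)f_{aj},\]
where each $f_{aj}$ is a sum of admissible terms of degree $T-1$ in $X$ and $t-1$ in $z$. Regard elements of $\mc{A}$ as polynomials which are multilinear in $z$. As functions on sign matrices, the pointwise product of $z_{ij}$ and $f_{aj}$ equals their product in $\mc{A}$ plus $\partial f_{aj}/\partial z_{ij}$. Therefore, on the set
\[\Omega:=\{(X,Z):Z\in\{\pm1\}^{N\times m},\ WZ=V\},\]
the polynomial $f$ agrees with
\[f':=\sum_{a,j}\Big(V_{aj}f_{aj}-\sum_{i=1}^NW_{ai}\frac{\partial f_{aj}}{\partial z_{ij}}\Big).\]
No coordinate of any type has decreased. So $f'$ is a sum of admissible terms, of degree $T$ in $X$ and of degree less than $t$ in $z$.

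Both $\Omega$ and $f$ are invariant under the action of $\mathrm{SU}(d)$ on $X$. Hence $f$ also agrees on $\Omega$ with the average of $f'$ over $\mathrm{SU}(d)$. Averaging preserves multidegrees, so this average lies in $\mc{H}_0+\dots+\mc{H}_{t-1}$. Thus $f\in\mc{N}_t$.

\textbf{Step 3: The trace.} The elements of $\mc{S}_I$ which vanish on $\mc{Y}$ form a subspace of codimension at most $h(\mc{Y})$. So $\mc{S}_I$ has an orthonormal basis $\mc{B}_I$ in which all but at most $h(\mc{Y})$ elements $p$ satisfy $\operatorname{ev}(pz^I)=0$. Computing the trace of the orthogonal projection of $\mc{H}_t$ onto $\mc{N}_t^\perp$, and using Step 2 and Corollary~\ref{cor:distance}, we find
\[\dim(\mc{H}_t/\mc{N}_t)=\sum_{|I|=t}\sum_{p\in\mc{B}_I}\dist(pz^I,\mc{N}_t)^2\le h(\mc{Y})\sum_{|I|=t}b^{-d\beta(I)/8000}.\]
By Hoeffding's inequality, the proportion of subsets of $[N]$ which are not balanced is at most $2\exp(-2db^{1/3})$. Substituting into \eqref{eq:filtration} gives
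\[2^{-Nm}|\mc{Z}|\le h(\mc{Y})\big(b^{-d/8000}+2e^{-2db^{1/3}}\big)^m\le h(\mc{Y})\,b^{-dm/10^4}.\qedhere\]
\end{proof}

\section{Localized kernels}\label{sec:localized}
In this section and the next, $M$ is either $M_n$ or $M_n^{\mathrm{sym}}$, and $\mc{E}\subseteq\mb{C}^{n\times n}$ is an affine subspace of dimension $s$.

\begin{definition}
A subspace of $\mb{C}^n$ is \emph{$d$-localized} if it contains a $d$-dimensional subspace supported on a set of at most $n/100$ coordinates.
\end{definition}

We need the following instance of the linear algebra argument of \cite{RBG01}.

\begin{lemma}\label{lem:patterns}
If the coordinates of $\Phi\colon\mb{C}^t\to\mb{C}^\nu$ are polynomials of degree at most $2$, then its image contains at most $\binom{2\nu+t}{t}$ sign vectors.
\end{lemma}
\begin{proof}
For each sign vector $\sigma$ in the image, consider $\prod_i(1+\sigma_i\Phi_i)$. This polynomial has degree at most $2\nu$. It is nonzero on the preimage of $\sigma$ and vanishes on the preimage of every other sign vector. So these polynomials are linearly independent.
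\end{proof}

\begin{proposition}\label{prop:localized}
If $d\ge7$ and $s\le nd/100$, then
\[\mb{P}[\exists E\in\mc{E}:\ker(M+E)\text{ is $d$-localized}]\le2^{-nd/2}.\]
\end{proposition}
\begin{proof}
On this event there are sets $J_0\subseteq J\subseteq[n]$, with $|J_0|=d$ and $|J|\le n/100$, such that the columns of $M+E$ in $J_0$ are combinations of those in $J\setminus J_0$. In particular, for some matrix $Y$,
\[M[J^c,J_0]=(M+E)[J^c,J\setminus J_0]\,Y-E[J^c,J_0].\]
Fix $J_0,J$ and condition on $M[J^c,J\setminus J_0]$. In both models, the left side consists of between $0.99nd$ and $nd$ independent signs. The right side is a polynomial map of degree at most $2$ in $(E,Y)$, which involves at most $nd/50$ variables. By Lemma~\ref{lem:patterns} and \eqref{eq:binomial}, its image contains at most $(101e)^{nd/50}\le2^{0.17nd}$ sign matrices. Summing over $J_0,J$ gives the bound $4^n2^{-0.82nd}\le2^{-nd/2}$.
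\end{proof}

\section{Non-localized kernels}\label{sec:spread}

\begin{proposition}\label{prop:spread}
There are absolute constants $\delta,C>0$ such that if $C\le d\le n/C$ and $s\le\delta d^2$, then
\[\mb{P}[\exists E\in\mc{E}:\ker(M+E)\text{ has dimension at least $3d$ and is not $d$-localized}]\le(d/n)^{d^2/10^5}.\]
\end{proposition}
\begin{proof}
Put $b=\lfloor n/(100d)\rfloor$, $N=bd$, and $n'=n-d$. For each sign matrix $M$ in the event, fix a witness $E_M\in\mc{E}$ and write $L=M+E_M$.

\textbf{Step 1: Disjoint bases.} Choose a set $R$ of $d$ rows of $L$ which lie in the span of the remaining rows. Let $K=\ker L[R^c,R^c]$ and $\rho=\rank L[R^c,R^c]$. By the choice of $R$, extension by zero identifies $K$ with the space of vectors in $\ker L$ which vanish on $R$. Thus $\dim K\ge2d$ and $\rho\le n-3d$.

We claim that there are disjoint $d$-element sets $J_1,\dots,J_b\subseteq R^c$ such that each coordinate projection $K\to\mb{C}^{J_i}$ is onto. Choose them greedily. If the process stops early, then the projection of $K$ to the unused coordinates has rank less than $d$. Its kernel then has dimension at least $d$ and is supported on at most $bd\le n/100$ coordinates. This is impossible, as $\ker L$ is not $d$-localized.

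There are at most $n\binom nd\le(n/d)^{3d}$ possibilities for $(R,\rho)$. From now on we fix one, and consider only the matrices $M$ which gave rise to it.

\textbf{Step 2: A polynomial family of kernels.} For $\Xi\in\mb{C}^{\rho\times n'}$ and $\Xi'\in\mb{C}^{(n'-d-\rho)\times n'}$, consider the $(n'-d)\times n'$ matrix
\[B(E):=\begin{pmatrix}\Xi\,(M+E)[R^c,R^c]\\\Xi'\end{pmatrix},\qquad E\in\mc{E}.\]
For a given $M$, a generic $\Xi$ satisfies $\ker(\Xi L[R^c,R^c])=K$. Also, a generic $\Xi'$ is injective on each of the spaces $\{x\in K:x|_{J_i}=0\}$, as these have dimension $n'-d-\rho$. There are only finitely many $M$, so we may fix one deterministic pair $(\Xi,\Xi')$ which works for all of them. Then $\ker B(E_M)$ is a $d$-dimensional subspace of $K$ which projects isomorphically onto every $\mb{C}^{J_i}$.

Condition on $M[R^c,R^c]$, which determines the map $E\mapsto B(E)$. Let $\mc{E}^\circ$ be the set of $E\in\mc{E}$ for which $B(E)$ has full row rank. For $E\in\mc{E}^\circ$, let $G(E)$ be a $d\times n'$ matrix whose rows form a basis of $\ker B(E)$. By the duality of Pl\"ucker coordinates, we may scale $G(E)$ so that each of its maximal minors equals the complementary maximal minor of $B(E)$, up to a sign depending only on the index set. So these minors are polynomials in $E$ of degree at most $\rho$.

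Let $H=\binom{bn^2+s}{s}$. For a tuple $\mathbf{J}$ of $b$ disjoint $d$-element subsets of $R^c$, let $\varphi_{\mathbf{J}}(E)$ be the product of the corresponding $b$ minors of $G(E)$. These are polynomials of degree at most $bn$. Hence there is a list of at most $H$ tuples, depending only on $M[R^c,R^c]$, whose polynomials span all the $\varphi_{\mathbf{J}}$. Some $\varphi_{\mathbf{J}}$ is nonzero at $E_M$, so the same is true for some tuple in the list.

\textbf{Step 3: The remaining rows.} Fix a tuple $\mathbf{J}$ in the list, and let $J$ be its union, ordered block by block. Condition also on $M[R,R^c\setminus J]$. In both models, $Z:=M[R,J]^{\mathsf T}$ is still uniform on $\{\pm1\}^{N\times d}$. Let $M_0$ be $M[R,R^c]$ with the columns in $J$ replaced by zero. For $E\in\mc{E}^\circ$, set
\[W(E):=G(E)[[d],J],\qquad V(E):=-G(E)\,(M_0+E[R,R^c])^{\mathsf T},\]
and let
\[\mc{Y}:=\{(W(E)\ V(E)):E\in\mc{E}^\circ,\ \varphi_{\mathbf{J}}(E)\ne0\}.\]
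This set does not depend on $Z$, and it satisfies the hypothesis of Theorem~\ref{thm:family} with $m=d$. The rows of $G(E_M)$ lie in $K$, so $G(E_M)L[R,R^c]^{\mathsf T}=0$. This equation says exactly that $W(E_M)Z=V(E_M)$.

The matrix $(W(E)\ V(E))$ is $G(E)$ times a matrix which is affine in $E$. By the Cauchy--Binet formula, its maximal minors are polynomials in $E$ of degree at most $\rho+d\le n$. Since $q=b(N+d)\le bn$, we get $h(\mc{Y})\le H$.

\textbf{Step 4: Summation.} By Theorem~\ref{thm:family} and a union bound over $(R,\rho)$ and the list, the probability in the statement is at most
\[(n/d)^{3d}\,H^2\,b^{-d^2/10^4}.\]
As $bn^2\le n^3/d$, inequality \eqref{eq:binomial} gives
\[H\le\big(2e\delta^{-1}(n/d)^3\big)^{\delta d^2}\le(n/d)^{\delta(3+\log(2e/\delta))d^2}\le(n/d)^{d^2/10^5}\]
if $\delta$ is small enough. If $C$ is large enough, then $b\ge\max(b_0,\sqrt{n/d})$ and $3d\le d^2/10^5$. The result follows.
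\end{proof}

\section{Small corank}\label{sec:exact}
For small $k$ the changes touch few rows, and one can work with the kernel of the untouched ones. We use the following consequence of two theorems of Rudelson and Vershynin \cite[Theorems~4.2 and~4.3]{RV09}; the assertion about the dimension follows from \cite{KKS95}.

\begin{lemma}\label{lem:RV}
There are absolute constants $c,C>0$ for which the following holds. Let $1\le m\le cn$ and $\eta=e^{-cn/m}$, and let $K\subseteq\mb{R}^n$ be the kernel of a uniformly random $(n-m)\times n$ sign matrix. With probability at least $1-Ce^{-cn}$, we have $\dim K=m$ and
\[\sup_{y\in K}\mb{P}_\xi\big[|P_K\xi-y|<\eta\sqrt m\big]\le(C\eta)^m,\]
where $\xi$ is uniform on $\{\pm1\}^n$ and $P_K$ is the orthogonal projection onto $K$.
\end{lemma}

We also use Milnor's theorem \cite{Mil64} that the zero set in $\mb{R}^j$ of a polynomial of degree at most $\Delta$ has at most $(2\Delta)^j$ connected components.

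\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $M=M_n$, and put $m=\lfloor n^{2/7}\rfloor$ and $\nu=m^2$. Fix $k\le n^{1/7}$ and a set $S$ of $k^2-1$ positions. There are at most $n^{2m+1}$ such choices. So it suffices to show that, with probability $1-\exp(-\Omega(n^{5/7}))$, no $E$ supported on $S$ has $\rank(M+E)\le n-k$.

Let $R$ be a set of $m$ rows containing all positions in $S$. Condition on the other rows, and assume that their kernel $K$ satisfies the conclusion of Lemma~\ref{lem:RV}. Let the columns of $O\in\mb{R}^{n\times m}$ be an orthonormal basis of $K$, and let $Y=M[R,[n]]\,O$. For $E$ supported on $S$, the matrices $M+E$ and $Y+E[R,[n]]\,O$ have the same corank.

Every $m\times m$ matrix of rank at most $m-k$ is a limit of products $\binom{I_{m-k}}{P}Q$, which depend on $m^2-k^2$ parameters. Thus, if a suitable $E$ exists, then $Y$ lies in the closure of the image of a fixed map $\mb{C}^{\nu-1}\to\mb{C}^\nu$ of degree at most $2$ with real coefficients. With $\Delta=\nu2^\nu$, we have
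\[\binom{2\Delta+\nu-1}{\nu-1}\le2^{\nu-1}\binom{\Delta+\nu-1}{\nu-1}<\binom{\Delta+\nu}{\nu}.\]
So some nonzero real polynomial $f$ of degree at most $\Delta$ vanishes on this image. It remains to bound $\mb{P}[f(Y)=0]$.

We have $Y\in[-\sqrt n,\sqrt n]^\nu$. Cover this cube by a grid of mesh $\eta$, with $g\le3\sqrt n/\eta$ hyperplanes in each direction, translated so that $f$ vanishes at no vertex. For large $n$ we have $\Delta\le1/\eta\le g$. If a closed cell meets $\{f=0\}$, take a face of least dimension $j\ge1$ which does so. The relative interior of this face contains an entire component of the zero set of $f$ in the $j$-flat spanned by the face. There are $\binom\nu jg^{\nu-j}$ such flats, and each $j$-face lies in at most $2^{\nu-j}$ cells. By Milnor's theorem, the number of cells meeting $\{f=0\}$ is therefore at most
\[\sum_{j=1}^\nu\binom\nu j(2g)^{\nu-j}(2\Delta)^j\le4^\nu\Delta g^{\nu-1}.\]
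The rows of $Y$ are independent, so by Lemma~\ref{lem:RV} each cell has probability at most $(C\eta)^\nu$. Hence
\[\mb{P}[f(Y)=0]\le\Delta(12C\sqrt n)^\nu\eta\le\exp\big(O(n^{4/7}\log n)-cn^{5/7}\big).\qedhere\]
\end{proof}

\section{Upper bounds}\label{sec:upper}
The first part of Proposition~\ref{prop:upper} is the standard second moment argument for covering by a random linear code. The second uses Lupanov's sparse factorization \cite{Lup56}.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
(1) Let $t=\lceil3k/\lambda\rceil+1$. We show that $kt$ changes suffice, which is trivial if $t\ge k$. Otherwise, $\binom nt\ge(n/k)^t\ge8^kn/k$. Fix one of the last $k$ rows, and add to it each of the $2^{n-k}$ linear combinations of the first $n-k$ rows. The resulting vectors are uniform and pairwise independent. The expected number of them with weight $t$ is $2^{-k}\binom nt\ge kn$. By Chebyshev's inequality, one of them has weight $t$ except with probability $1/(kn)$. In that case $t$ changes move the row into the span of the first $n-k$ rows. Now take a union bound over the $k$ rows.

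(2) Let $A$ be a sign matrix, written in blocks with $A_{11}$ of size $k\times k$. Put $g=\lfloor\lambda\rfloor-2$, and split $[k]$ into $\lceil k/g\rceil$ groups of size at most $g$. Let the rows of $Q$ be all vectors in $\mb{R}^k$ which equal a sign pattern on one group and vanish elsewhere. The number of rows and the number of nonzero entries of $Q$ are both at most $k2^g\le n/4$. Add zero rows so that $Q$ has $n-k$ rows. Then $A_{11}=PQ$ for a $0/1$ matrix $P$ with $\lceil k/g\rceil$ ones in each row. The matrix
\[E_t:=\begin{pmatrix}0&tP\\tQ&t^2I_{n-k}\end{pmatrix}\]
has $O(n+k^2/\lambda)$ nonzero entries. As $t\to\infty$, the Schur complement of the lower right block of $A+E_t$ satisfies
\[S_t:=A_{11}-(A_{12}+tP)(A_{22}+t^2I_{n-k})^{-1}(A_{21}+tQ)\longrightarrow A_{11}-PQ=0.\]
Let $A_t$ be $A$ with $S_t$ subtracted from its upper left block. Then $A_t\to A$ and $\rank(A_t+E_t)=n-k$.
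\end{proof}

\section{Deduction of \texorpdfstring{Theorems~\ref{thm:main} and~\ref{thm:affine}}{Theorems 1.2 and 1.3}}\label{sec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Let $d=\lfloor k/3\rfloor$. If $C$ is large and $c$ is small, then $d\ge k/4$ and both Propositions~\ref{prop:localized} and~\ref{prop:spread} apply. Since $2^{-n/d}\le d/n$, the probability in question is at most
\[2^{-nd/2}+(d/n)^{d^2/10^5}\le2(d/n)^{d^2/10^5}\le(k/n)^{ck^2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bound needs proof. Let $c,C$ be as in Theorem~\ref{thm:affine}, with $C$ enlarged so that $C\ge e$ and $cC^2\ge8$. Choose $c'\in(0,\min(c,1))$ with $c'(2+\log(e/c'))\le c/2$. For $C\le k\le n/C$, the number of sets of $\lfloor c'k^2\rfloor$ positions is at most
\[\Big(\frac{en^2}{c'k^2}\Big)^{c'k^2}\le(n/k)^{ck^2/2}.\]
Applying Theorem~\ref{thm:affine} to the space of matrices supported on each such set gives
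\[\mb{P}[\Rig(M,n-k)\le c'k^2]\le(k/n)^{ck^2/2}.\]
The right side is at most $n^{-2}$ if $k\le\sqrt n$, and at most $e^{-cn/2}$ otherwise. So with probability $1-o(1)$, we have $\Rig(M,n-k)>c'k^2$ for all $C\le k\le n/C$.

For $k>n/C$, monotonicity then gives $\Rig(M,n-k)\ge c'\lfloor n/C\rfloor^2\ge c'k^2/(4C^2)$. Finally, $M$ is invertible with probability $1-o(1)$, by \cite{KKS95} for $M_n$ and by \cite{CJMS25} for $M_n^{\mathrm{sym}}$. In that case $\Rig(M,n-k)\ge1\ge k^2/C^2$ for $1\le k<C$.
\end{proof}

A uniformly random $0/1$ matrix has the form $(M_n+\mathbf{1}\mathbf{1}^{\mathsf T})/2$. Theorem~\ref{thm:affine} allows $\mc{E}$ to be translated, so it holds for this matrix as well. The deduction above then applies unchanged, with invertibility supplied by Koml\'os's theorem \cite{Kom67}.

\end{document}
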